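\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[all]{xy}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[textwidth=15cm,hcentering]{geometry}
\usepackage[breaklinks=true]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\cat}{\mathbf}
\newcommand{\Set}{\cat{Set}}
\newcommand{\Cat}{\cat{Cat}}
\newcommand{\ICat}{\cat{ICat}}
\newcommand{\CSS}{\cat{CSS}}
\newcommand{\Sp}{\cat{S}}
\newcommand{\M}{\cat{M}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Map}{\operatorname{Map}}

\title{A short construction of the model structure on internal categories in simplicial sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Horel's theorem that categories internal to simplicial sets form a left proper simplicial model category which is Quillen equivalent to complete Segal spaces. A lifting argument shows that if the source of a projective cofibration of simplicial spaces is the nerve of an internal category, then so is its target. The model structure and its properties are then obtained by restriction to a full subcategory.
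\end{abstract}

\maketitle

\section*{Introduction}

In Rezk's approach to infinity-categories~\cite{rezk}, one works with simplicial spaces whose Segal maps are weak equivalences. Those whose Segal maps are isomorphisms are the nerves of categories internal to simplicial sets. Answering a question of Shulman, Horel proved that these strict objects already model the whole theory: they carry a left proper simplicial model structure, and the nerve is a right Quillen equivalence to the projective model category of complete Segal spaces~\cite[Theorem 5.7]{horel}.

Horel's proof has several stages. He shows that the nerve preserves filtered colimits and certain pushouts, and transfers the levelwise model structure along it. He checks that the result is left proper and simplicial, and proves by transfinite induction that cofibrant simplicial spaces are nerves. He then localizes twice on the side of internal categories. Finally, he identifies the localized weak equivalences by comparing derived mapping spaces. Caviglia and Horel~\cite{cavigliahorel} later extended the construction to many other structures, internal to a topos. Their argument also starts from a lemma on pushouts, which is applied to generating cofibrations.

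The purpose of this note is to replace all of these stages by one statement:
\begin{quote}
\emph{If $X\to Y$ is a projective cofibration and $X$ is a nerve, then $Y$ is a nerve.}
\end{quote}
We prove it directly from the lifting property that defines projective cofibrations. It implies that when a map between nerves is factored in the model category of complete Segal spaces, the middle object is again a nerve. So the model structure restricts to internal categories. The same statement, applied to a pushout, gives left properness. Applied to $X=\varnothing$, it gives the Quillen equivalence. We use no transfer theorem and no cell induction, and we never localize the category of internal categories. The only homotopical input is the model category of complete Segal spaces that appears in the statement of the theorem.

The ingredients have precedents. The case $X=\varnothing$ of the statement above is~\cite[Proposition 4.3]{horel}. The induction given there would yield the general case too, although that case is not stated or used to build the model structure. The two facts underlying our lemma, that injections of sets have complements and that the nerve preserves coproducts, also underlie~\cite[Lemma 4.1]{horel} and~\cite[Lemma 5.1]{cavigliahorel}. The lemma is also related to the known description of projectively cofibrant simplicial presheaves in terms of coproducts of representables; see~\cite[Corollary 9.4]{dugger}, \cite{garner} and~\cite[Corollary 3.15]{glassminichiello}. That a model structure restricts to a bicomplete full subcategory closed under the factorizations is folklore. Our contribution is the direct proof of the relative statement and the observation that it suffices for the entire theorem. No result of the papers just cited is used in the proof.

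\subsection*{Overview of the paper.}

The first two sections recall the definitions needed to state the theorem. The third section proves the statement on cofibrations (lemma~\ref{lemm-key}). The fourth section deduces Horel's theorem (theorem~\ref{theo-main}).

\subsection*{Notations.}

A space is a simplicial set. The category of spaces, with the Kan--Quillen model structure, is denoted $\Sp$, and $s\Sp$ is the category of functors $X:\Delta\op\to\Sp$. The \emph{levels} of $X$ are the spaces $X_n$. Its \emph{rows} are the simplicial sets $r_kX$ defined by
\[(r_kX)_n=(X_n)_k.\]
For a space $K$, the simplicial spaces $X\times K$ and $X^K$ have levels $X_n\times K$ and $(X_n)^K$. They are the tensor and cotensor for the mapping spaces $\Map(X,Y)_m=s\Sp(X\times\Delta[m],Y)$. Results of~\cite{horel} and~\cite{cavigliahorel} are numbered as in the arXiv versions.

\section{Model structures on simplicial spaces}

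A map in $s\Sp$ is a \emph{projective cofibration} if it has the left lifting property against all maps that are trivial fibrations in each level. We recall the following standard facts.

\begin{theo}\label{theo-standard}
\leavevmode
\begin{enumerate}
\item The projective cofibrations, levelwise fibrations and levelwise weak equivalences form a left proper, simplicial and cellular model structure $s\Sp_{proj}$.
\item The left Bousfield localization of a left proper, simplicial and cellular model category at any set of maps exists. It has the same cofibrations, and it is left proper, cellular, and simplicial for the same mapping spaces.
\end{enumerate}
\end{theo}

\begin{proof}
See~\cite[11.6.1, 11.7.3, 12.1.5 and 13.1.14]{hirschhorn} for (1) and~\cite[Theorem 4.1.1]{hirschhorn} for (2).
\end{proof}

Let $F(n)$ be the levelwise discrete simplicial space represented by $[n]$, and let $G(n)\subset F(n)$ be its spine. Let $E$ be the levelwise discrete nerve of the groupoid with two uniquely isomorphic objects.

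\begin{defi}
The model category $\CSS_{proj}$ is obtained by localizing $s\Sp_{proj}$ at the maps $G(n)\to F(n)$ for $n\geq 1$, and then at $E\to F(0)$. Its weak equivalences are the \emph{Rezk equivalences}.
\end{defi}

This is the model category of~\cite[Section 2.3]{horel}. We only need to know that it is left proper and simplicial, and that its cofibrations are the projective cofibrations. This is given by theorem~\ref{theo-standard}.

\section{Internal categories and their nerves}

A category internal to simplicial sets is the same thing as a simplicial object in small categories. We therefore put $\ICat=\Cat^{\Delta\op}$. This category is complete and cocomplete.

The ordinary nerve $\Cat\to\Sp$ is fully faithful and has a left adjoint. Applying these two functors row by row gives an adjunction
\[S:s\Sp\leftrightarrows\ICat:N\]
in which $N$ is fully faithful and $r_k(NC)$ is the nerve of the category $C_k$. We write $\eta$ for its unit. The simplicial enrichment of $\ICat$ is defined by $\Map(C,D)=\Map(NC,ND)$.

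\begin{defi}
A simplicial set or simplicial space $X$ is \emph{strict} if the Segal map
\[X_n\to X_1\times_{X_0}\dots\times_{X_0}X_1\]
is an isomorphism for every $n\geq 2$.
\end{defi}

Classically, a simplicial set is strict exactly when it is isomorphic to the nerve of a category. Fiber products of spaces are computed degreewise, so for a simplicial space $X$ we have
\[X\text{ is strict}\iff\text{every row of $X$ is strict}\iff\eta_X:X\to NSX\text{ is an isomorphism}.\]
Thus $N$ identifies $\ICat$ with the full subcategory of strict simplicial spaces.

The simplices $\Delta[n]$ are strict. A coproduct of strict simplicial sets is strict, because a string of composable arrows in a disjoint union of categories lies in a single summand. A retract of a strict simplicial set is strict, because a retract of a bijection is a bijection.

\section{A lemma on cofibrations}

\begin{lemm}\label{lemm-key}
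Let $i:X\to Y$ be a projective cofibration. If $X$ is strict, then $Y$ is strict.
\end{lemm}

\begin{proof}
We fix $k$ and show that $r_kY$ is strict.

(1) The functor $\Sp\to\Set$ sending $K$ to $K_k$ has a right adjoint $R$, given by $(RT)_m=\Set(\Delta[m]_k,T)$. If $T\to T'$ is surjective, then $RT\to RT'$ is a trivial fibration. Indeed, a lifting problem against a monomorphism $K\to L$ transposes to a lifting problem between the injection $K_k\to L_k$ and the surjection $T\to T'$, and this has a solution.

Applying $R$ in each degree, we get a right adjoint of $r_k:s\Sp\to\Sp$ which takes degreewise surjections to levelwise trivial fibrations. Since $i$ is a projective cofibration, it follows by adjunction that $r_ki$ has the left lifting property against every degreewise surjective map of simplicial sets.

(2) Let $P$ be the coproduct of one copy of $\Delta[n]$ for each $n$ and each $n$-simplex of $r_kY$. The tautological map $p:P\to r_kY$ is degreewise surjective. By (1), there is a lift in the square
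\[
\xymatrix@C=3.5em{
r_kX\ar[r]\ar[d]_{r_ki}& r_kX\sqcup P\ar[d]^{(r_ki,\,p)}\\
r_kY\ar[r]_{\id}\ar@{-->}[ur]& r_kY
}
\]
whose top map is the inclusion. Hence $r_kY$ is a retract of $r_kX\sqcup P$. The latter is a coproduct of strict simplicial sets, so $r_kY$ is strict.
\end{proof}

\section{The restricted model structure}

\subsection{Restriction along the nerve.}

Let $\M$ be any model structure on $s\Sp$ whose cofibrations are the projective cofibrations. Call a map $f$ in $\ICat$ a cofibration, a fibration or a weak equivalence if $Nf$ is one in $\M$.

\begin{prop}\label{prop-restriction}
\leavevmode
\begin{enumerate}
\item These three classes form a model structure $\ICat_{\M}$.
\item The adjunction $S:\M\leftrightarrows\ICat_{\M}:N$ is a Quillen equivalence.
\item If $\M$ is left proper, then so is $\ICat_{\M}$.
\item If $\M$ is simplicial for the mapping spaces $\Map$, then so is $\ICat_{\M}$.
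\end{enumerate}
\end{prop}

\begin{proof}
(1) The two-out-of-three and retract axioms are inherited from $\M$. So is the lifting axiom, since $N$ is fully faithful. Given $f:C\to D$, factor $Nf$ in $\M$ as
\[NC\to Z\to ND,\]
a cofibration followed by a fibration, with either prescribed factor a weak equivalence. By lemma~\ref{lemm-key}, $Z$ is strict, so $Z\cong NSZ$. As $N$ is fully faithful, this is the nerve of a factorization $C\to SZ\to D$ of $f$ of the required kind. It is functorial if the factorization in $\M$ is.

(2) By definition $N$ preserves fibrations and trivial fibrations, so it is right Quillen. Let $X$ be cofibrant in $\M$. Lemma~\ref{lemm-key}, applied to $\varnothing\to X$, shows that $\eta_X$ is an isomorphism. A map $f:SX\to C$ is therefore a weak equivalence if and only if its adjoint $Nf\circ\eta_X:X\to NC$ is one.

(3) Let $C\to D$ be a cofibration and $C\to C'$ a weak equivalence. Form the pushout
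\[
\xymatrix{
NC\ar[r]\ar[d]& NC'\ar[d]\\
ND\ar[r]& Y
}
\]
in $s\Sp$. The right vertical map is a projective cofibration, so $Y$ is strict by lemma~\ref{lemm-key}. The square is thus, up to isomorphism, the nerve of a square in $\ICat$. That square is a pushout because fully faithful functors reflect colimits. Its bottom map is a weak equivalence because $\M$ is left proper.

(4) For any space $K$, the endofunctors $-\times K$ and $(-)^K$ of $\Sp$ preserve fiber products. Hence $X\times K$ and $X^K$ are strict whenever $X$ is, and $\ICat$ inherits tensors and cotensors from $s\Sp$. For a cofibration $C\to C'$ and a fibration $D\to D'$, the map
\[\Map(C',D)\to\Map(C,D)\times_{\Map(C,D')}\Map(C',D')\]
is by definition the corresponding map for their nerves. So it is a Kan fibration, and it is trivial if either of the two maps is a weak equivalence.
\end{proof}

\subsection{The main theorem.}

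Taking $\M=s\Sp_{proj}$ gives a model structure on $\ICat$ whose fibrations and weak equivalences are detected levelwise on nerves. These two classes determine a model structure, so it is the model category $\ICat^{LW}$ of~\cite[Theorem 5.1]{horel}. As in that paper, a map of internal categories is called a Rezk equivalence if its nerve is one.

\begin{theo}[Horel]\label{theo-main}
The cofibrations of $\ICat^{LW}$ and the Rezk equivalences are the cofibrations and weak equivalences of a left proper simplicial model structure on $\ICat$. For this model structure, $N$ preserves and reflects weak equivalences, and
\[S:\CSS_{proj}\leftrightarrows\ICat:N\]
is a Quillen equivalence.
\end{theo}

\begin{proof}
Apply proposition~\ref{prop-restriction} to $\M=\CSS_{proj}$. The cofibrations of the resulting model structure are the maps whose nerve is a projective cofibration, and the same is true of $\ICat^{LW}$. The functor $N$ preserves and reflects weak equivalences by definition.
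\end{proof}

\begin{rem}
The construction shows that $N$ also preserves and reflects fibrations and cofibrations. In particular, an internal category is fibrant exactly when its nerve is. If $I$ and $J$ are generating cofibrations and generating trivial cofibrations of $\CSS_{proj}$, then by adjunction $SI$ and $SJ$ detect the trivial fibrations and the fibrations of $\ICat$. Since $\ICat$ is locally presentable, the model structure is combinatorial.
\end{rem}

\begin{rem}
Let $A$ be a small category, and let $\cat{X}$ be a reflective full subcategory of $\Set^{A\op}$ that contains the representables and is closed under isomorphisms and coproducts. Being reflective, it is bicomplete and closed under limits and retracts. Call an object of $\Sp^{A\op}$ strict if its rows lie in $\cat{X}$. Then lemma~\ref{lemm-key} and proposition~\ref{prop-restriction} hold for the inclusion $\cat{X}^{\Delta\op}\subset\Sp^{A\op}$, with two changes in the proofs. In the lemma, $P$ is a coproduct of representables. In part (4) of the proposition, one notes that the rows of $X\times K$ and $X^K$ are respectively coproducts and limits of rows of $X$. This recovers the main theorem of~\cite{cavigliahorel} for structures internal to simplicial sets, without its hypothesis on filtered colimits. We do not treat the other toposes allowed there.
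\end{rem}

\end{document}
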